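\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\newcommand{\finish}{\hfill$\Box$\vspace{.1in}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prob}{Problem}[section]

\begin{document}

\title{A problem of Drasin on Hayman directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang Lo proved that a meromorphic function with $T(r,f)/(\log r)^3 \to \infty$ has a Hayman direction, and Drasin asked whether this condition can be removed or weakened. It is shown here to be best possible. If only one derivative is considered, the exact threshold is instead $\log r \log\log r$, and below this threshold at most one derivative can be exceptional. \\
Keywords: meromorphic function, Hayman direction, Newton function, normal family.
MSC 2020: 30D35, 30D45.
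\end{abstract}

\section{Introduction}

The subject of this paper is a directional form of Hayman's alternative \cite{Hay1}. The alternative asserts that if $f$ is transcendental and meromorphic in the plane, and if $k \geq 1$, $a \in \C$ and $b \in \C^* = \C \setminus \{0\}$, then at least one of $f-a$ and $f^{(k)}-b$ has infinitely many zeros. Write
$$
S(\theta, \varepsilon) = \{ re^{it} : \, r > 0, \, |t - \theta| < \varepsilon \} .
$$
Call $\theta$ a \textit{Hayman direction of order $k$} for $f$ if, for all $\varepsilon > 0$, $a \in \C$ and $b \in \C^*$, at least one of $f-a$ and $f^{(k)}-b$ has infinitely many zeros in $S(\theta, \varepsilon)$. A \textit{Hayman direction} is one which has this property for every $k \geq 1$. In each sector about such a direction, either $f$ takes all finite values infinitely often, or every derivative takes all finite non-zero values infinitely often.

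With the standard notation of \cite{Hay2}, a theorem of Yang Lo \cite{Yang} from 1982 gives a Hayman direction whenever
\begin{equation}
\label{yang}
\frac{T(r,f)}{(\log r)^3} \to \infty \quad \hbox{as $r \to \infty$.}
\end{equation}
The corresponding condition for Julia directions involves $(\log r)^2$, and Drasin raised the following question.

\begin{prob}[{\cite[Problem 1.31]{HL}}]
\label{drasin}
Does every transcendental meromorphic function in the plane have a Hayman direction? If not, may $(\log r)^3$ be replaced by $(\log r)^2$ in (\ref{yang})?
\end{prob}
The earlier work on Problem \ref{drasin} includes the following:\\
(a) Rossi \cite{Rossi} showed that (\ref{yang}) cannot be improved by Yang's method of filling discs;\\
(b) Fenton and Rossi \cite{FR} proved that every transcendental entire function has a Hayman direction;\\
(c) a solution using filling discs was published by Zhu, but found in \cite{FR} to be incorrect (see \cite[Update 1.31]{HL}).

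The same update mentions work on the problem by Sauer. That paper has not been consulted, and no priority is claimed for any special cases of the results below which it may contain.

The first theorem answers both parts of Problem \ref{drasin} in the negative.

\begin{thm}
\label{thm1}
Let $k \geq 1$ be an integer.\\
(i) For every sufficiently large $A > 0$ there is a meromorphic function $f$ in the plane with
\begin{equation}
\label{growth1}
T(r,f) \sim A (\log r)^3, \quad n(2r,f) - n(r,f) = O(\log r) \quad \hbox{as $r \to \infty$,}
\end{equation}
for which no Hayman direction of order $k$ is a Hayman direction of any order $l > k$. In particular, $f$ has no Hayman direction.\\
(ii) There is a meromorphic function $f$ in the plane which has no Hayman direction of order $k$ and satisfies
\begin{equation}
\label{growth2}
\liminf_{r \to \infty} \frac{T(r,f)}{\log r \log\log r} > 0 .
\end{equation}
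\end{thm}

Thus (\ref{yang}) is sharp as soon as two derivatives are required to share a direction. For one derivative far less is needed, and the function in (ii) has the largest possible order of magnitude.

\begin{thm}
\label{thm2}
Let $f$ be a transcendental meromorphic function in the plane. Assume that
\begin{equation}
\label{growth3}
\limsup_{r \to \infty} \frac{T(r,f)}{\log r \log\log r} = \infty ,
\end{equation}
or that $f$ has a finite or infinite asymptotic value, or that $|zf'(z)|/(1+|f(z)|^2)$ is unbounded. Then the following hold:\\
(i) for each $k \geq 1$, the function $f$ has a Hayman direction of order $k$;\\
(ii) $f$ has a Hayman direction, provided that
\begin{equation}
\label{sparse}
n(2r,f) - n(r,f) = o(\log r) \quad \hbox{as $r \to \infty$;}
\end{equation}
(iii) if the poles of $f$ have bounded multiplicities, then some direction is a Hayman direction of every order $k \geq 2$.
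\end{thm}

Part (ii) contains the theorem of Fenton and Rossi. By Theorem \ref{thm1}(i), it is not possible to replace $o(\log r)$ by $O(\log r)$ in (\ref{sparse}), nor to delete the hypothesis on multiplicities in (iii). Whether $k=1$ can be included in (iii) is not decided here. The last result needs no assumption on growth.

\begin{thm}
\label{thm3}
A transcendental meromorphic function in the plane has a Hayman direction of order $k$ for every $k \geq 1$, with at most one exception.
\end{thm}

Theorem \ref{thm1}(ii) shows that any given $k$ may be the exception.

The proof of Theorem \ref{thm2}(iii) uses a device from Langley's paper \cite{La} on real functions with real zeros. There, following Sheil-Small \cite{SS}, a function $g$ is studied through its Newton function
\begin{equation}
\label{newton}
F(z) = z - \frac{g(z)}{g'(z)}, \quad F' = \frac{g g''}{(g')^2} .
\end{equation}
A pole of $g$ of multiplicity $m$ is a repelling fixpoint of $F$ with multiplier $1+1/m$, and in a sector free of zeros of $gg''$ the dilations of $F$ form a normal family. In the present paper the punctured plane is covered by finitely many thin sectors, and normality carries information from one sector to the next. If the multiplicities are bounded then the repelling fixpoints cannot coalesce, which leads to Theorem \ref{thm2}(iii). If they are unbounded then the dilated Newton functions may tend to the identity, and this is the mechanism behind Theorem \ref{thm1}(i). The use of dilations to study singular directions, and of products with zeros and poles in geometric progression, goes back to Julia and Ostrowski \cite{Ost}.

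\section{Examples: the proof of Theorem \ref{thm1}}

The first construction rests on the following property of (\ref{newton}).

\begin{lem}
\label{lemnewton}
Let $g_N$ be non-constant meromorphic functions on a domain $D$, whose Newton functions $F_N$ tend to the identity locally uniformly on $D$. Then, for each $k \geq 1$, the functions $g_N/g_N^{(k)}$ tend to $0$ locally uniformly on $D$.
\end{lem}
\textit{Proof.} On each relatively compact subdomain, $\phi_N = g_N/g_N'$ is analytic for large $N$ and tends to $0$ with all its derivatives. The functions $P_{j,N} = \phi_N^j g_N^{(j)}/g_N$ satisfy
$$
P_{1,N} = 1, \quad P_{j+1,N} = (1 - j \phi_N') P_{j,N} + \phi_N P_{j,N}' ,
$$
so that, for instance, $P_{2,N} = F_N'$. By induction $P_{j,N} \to 1$ for each $j$, and hence $g_N/g_N^{(k)} = \phi_N^k/P_{k,N} \to 0$.
\finish

\subsection{A function satisfying (\ref{growth1})}

Fix $\alpha \in (0, \pi/2]$ and set
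$$
B(z) = \frac{1 - e^{-i\alpha} z}{1-z}, \quad
\beta(z) = \frac{zB'(z)}{B(z)} = \frac{(1-e^{-i\alpha})z}{(1-z)(1-e^{-i\alpha}z)} .
$$
In this subsection $c$ and $C$ denote positive constants depending only on $\alpha$. For real $t$ and $\theta$,
\begin{eqnarray}
\psi(t,\theta) = \log |B(e^{t+i\theta})| &=& \frac12 \log \frac{\cosh t - \cos(\alpha - \theta)}{\cosh t - \cos \theta} , \label{psi} \\
2 \, {\rm Im} \, \beta(e^{t+i\theta}) &=& \frac{\sin \theta}{\cosh t - \cos \theta} + \frac{\sin (\alpha - \theta)}{\cosh t - \cos(\alpha - \theta)} . \label{imbeta}
\end{eqnarray}
Thus $\psi > 0$ for $\alpha/2 - \pi < \theta < \alpha/2$, and $\psi < 0$ for $\alpha/2 < \theta < \alpha/2 + \pi$. Moreover, $\psi$ is even in $t$ and monotone for $t > 0$. Since
$$
\int_0^1 \log |1 - xe^{i\theta}| \, \frac{dx}{x} = - \sum_{n=1}^\infty \frac{\cos n\theta}{n^2} = \frac{\pi^2}{12} - \frac{(\pi - |\theta|)^2}4 \quad \hbox{for $|\theta| \leq 2\pi$,}
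$$
it follows that
$$
V(\theta) = \int_\R \psi(t,\theta) \, dt = \frac{(\pi - |\theta|)^2 - (\pi - |\alpha - \theta|)^2}2 \quad \hbox{for $|\theta| \leq \pi$.}
$$
This function increases on $[-\pi, 0]$ and decreases on $[0, \alpha]$, and $V(0) = \alpha(2\pi - \alpha)/2$.

For $h > 0$ define
$$
U(w) = h \sum_{j \in \Z} \log |B(we^{-jh})|, \quad E(w) = \sum_{j \in \Z} \beta(we^{-jh}) .
$$
Both $\log |B(z)|$ and $\beta(z)$ are $O(\min\{ |z|, 1/|z| \})$ near $0$ and $\infty$. Hence the series converge locally uniformly on $\C^*$ away from the points $e^{jh}$ and $e^{jh+i\alpha}$, at which $E$ has simple poles. Both sums are invariant under $w \mapsto e^h w$.

\begin{lem}
\label{lemUE}
Let $\gamma = (k+1/2)/V(0)$ and $\delta = h^4$. If $h$ is small enough then:\\
(a) $E$ has no zeros in $S(0, 2\delta)$;\\
(b) $\gamma U \geq k + 1/4$ on $S(0, 2\delta)$;\\
(c) $\gamma U \leq k + 3/4$ on $\C^* \setminus S(0, \delta)$.
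\end{lem}
\textit{Proof.} For (a), it suffices to consider $w = e^{t+i\theta}$ with $|t| \leq h/2$ and $|\theta| < 2\delta$. Suppose first that $|t| \leq h^2$. Then $|\beta(w)| \geq c h^{-2}$. On the other hand, $|\beta(e^{s+i\theta})| \leq C e^{-|s|/2}/|s|$ for real $s$, and so the terms of $E(w)$ with $j \neq 0$ contribute at most $C h^{-1} \log (1/h)$. Hence $E(w) \neq 0$.

Now suppose that $h^2 \leq |t| \leq h/2$, and sum (\ref{imbeta}) over the points $t - jh$. Because $\cosh s - \cos \theta \geq s^2/2$, the first terms have sum at most
$$
4 \delta \sum_{j \in \Z} \frac1{(t-jh)^2} \leq C \delta h^{-4} = C
$$
in modulus. The second terms are all positive, and those with $|t - jh| \leq 1$ have sum at least $c/h$. Thus ${\rm Im} \, E(w) > 0$, and (a) is proved.

Next, let $\delta \leq |\theta| \leq \pi$. If $\psi(\cdot, \theta) \leq 0$ then $U(e^{t+i\theta}) \leq 0$. Otherwise $\alpha/2 - \pi < \theta < \alpha/2$, so that $V(\theta) \leq V(0)$. A Riemann sum of step $h$ differs from the integral by at most $h$ times the total variation, which gives in this case
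\begin{equation}
\label{riemann}
|U(e^{t+i\theta}) - V(\theta)| \leq 2h \psi(0,\theta) \leq C h \log (1/h) .
\end{equation}
This proves (c). Finally, if $|\theta| < 2\delta$ then $\psi(t,\theta) \geq \psi(t, 2\delta)$ by (\ref{psi}). Hence (\ref{riemann}) yields $U(e^{t+i\theta}) \geq V(2\delta) - Ch\log(1/h)$, and (b) follows.
\finish

Fix such an $h$, and define
\begin{equation}
\label{example1}
f(z) = \prod_{n=1}^\infty B(ze^{-nh})^{m_n}, \quad m_n = \lceil \gamma h^2 n \rceil .
\end{equation}
Then $f$ is meromorphic in the plane, with its poles on the ray $\arg z = 0$ and its zeros on the ray $\arg z = \alpha$. Counting poles gives $n(r,f) \sim (\gamma/2) (\log r)^2$ and $n(2r,f) - n(r,f) = O(\log r)$. Further, $m(x, B) \leq C \min \{ x, 1/x \}$ for $x > 0$, so that $m(r,f) = O(\log r)$. Hence (\ref{growth1}) holds with
$$
A = \frac{\gamma}6 = \frac{2k+1}{6\alpha(2\pi - \alpha)} ,
$$
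and every sufficiently large $A$ arises from a suitable $\alpha$.

Put $r_N = e^{Nh}$ and
$$
f_N(w) = f(r_N w) = \prod_{j > -N} B(we^{-jh})^{m_{N+j}} .
$$
The ratio $m_{N+j}/\log r_N$ tends to $\gamma h$ for each fixed $j$, and is $O(1+|j|)$ uniformly in $N$. Therefore
\begin{equation}
\label{limits}
\frac{\log |f_N(w)|}{\log r_N} \to \gamma U(w), \quad
\frac{w f_N'(w)}{f_N(w) \log r_N} \to \gamma h E(w)
\end{equation}
as $N \to \infty$, locally uniformly on $\C^*$ away from the poles of $E$.

\begin{lem}
\label{lemnear}
If $|\theta| < 2\delta$, then $\theta$ is not a Hayman direction of order $k$ for (\ref{example1}).
\end{lem}
\textit{Proof.} The functions $f_N$ have no zeros in $S = S(0, 2\delta)$. Apply (\ref{limits}), Lemma \ref{lemUE}(b) and, near the poles, the maximum principle for $1/f_N$. This gives $|f_N| \geq r_N^{k+1/8}$ on each compact subset of $S$, for large $N$.

After multiplication by $w - e^{jh}$, the second limit in (\ref{limits}) is uniform near $e^{jh}$, and the limit function does not vanish there. Together with Lemma \ref{lemUE}(a) this shows that
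$$
\frac{f_N(w)}{f_N'(w)} \log r_N \to \frac{w}{\gamma h E(w)}
$$
locally uniformly on the whole of $S$, the right-hand side being analytic. Thus the Newton functions of the $f_N$ tend to the identity on $S$. By Lemma \ref{lemnewton},
$$
|f^{(k)}(r_N w)| = r_N^{-k} |f_N^{(k)}(w)| \geq r_N^{-k} |f_N(w)| \geq r_N^{1/8}
$$
on each compact subset of $S$, for large $N$. Every large $z$ has the form $r_N w$ with $1 \leq |w| \leq e^h$. Hence both $f$ and $f^{(k)}$ tend to infinity as $z \to \infty$ in a sector about $\theta$.
\finish

\begin{lem}
\label{lemfar}
If $\delta < |\theta| \leq \pi$ and $l > k$, then $\theta$ is not a Hayman direction of order $l$ for (\ref{example1}).
\end{lem}
\textit{Proof.} Take a small sector about $\theta$, whose closure meets that of $S(0,\delta)$ only at the origin. It contains no poles of $f$. By (\ref{limits}), Lemma \ref{lemUE}(c) and, near the zeros, the maximum principle, $|f(z)| \leq |z|^{k+7/8}$ for large $z$ in this sector. Cauchy's estimate shows that $f^{(l)} \to 0$ in a smaller sector, in which $f^{(l)} - 1$ therefore has finitely many zeros. If $\theta \neq \alpha$ then $f$ omits $0$ in a sector about $\theta$. If $\theta = \alpha$ then $|f| < 1$ in such a sector, and $f$ omits $1$.
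\finish

Every direction is covered by Lemma \ref{lemnear} or Lemma \ref{lemfar}, and so Theorem \ref{thm1}(i) is proved.

\subsection{A function satisfying (\ref{growth2})}

Let $x_n = \exp((k+1)^n)$, so that $x_{n+1} = x_n^{k+1}$, and set
$$
f(z) = \frac{z^{k+1}}{x_1} \prod_{n=1}^\infty \left( \frac{1 + z/x_{2n}}{1 + z/x_{2n-1}} \right)^{k+2} .
$$
Here $n(r,f)$ is asymptotic to a positive multiple of $\log\log r$, which gives (\ref{growth2}). Write
$$
R_1(w) = \frac{w^{k+1}}{(1+w)^{k+2}}, \quad R_2(w) = \frac{(1+w)^{k+2}}{w}, \quad y_n = \sqrt{x_n x_{n+1}} ,
$$
and let $X_n$ be the annulus $y_{n-1}/2 \leq |z| \leq 2y_n$. The sums $\sum_{j<n} x_j/|z|$ and $\sum_{j>n} |z|/x_j$ tend to $0$ uniformly on $X_n$. Hence the relation $x_{n+1} = x_n^{k+1}$ gives, uniformly on $X_n$,
\begin{equation}
\label{asymp}
f(z) = (1+o(1)) \, x_n^k R_1(z/x_n) \quad \hbox{($n$ odd)}, \quad
f(z) = (1+o(1)) \, R_2(z/x_n) \quad \hbox{($n$ even)} ,
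\end{equation}
the factors $1+o(1)$ being analytic.

Fix $\theta$ and let $\Gamma$ be the ray $\{ re^{i\theta} : r > 0 \}$. Let $z_j \to \infty$ with $\arg z_j \to \theta$, and choose $n = n(j)$ with $y_{n-1} \leq |z_j| \leq y_n$. Pass to a subsequence on which $n$ has fixed parity and $z_j/x_n \to w \in \Gamma \cup \{ 0, \infty \}$.

If $n$ is even, then $f(z_j) \to R_2(w)$, where $R_2(0) = R_2(\infty) = \infty$. Moreover, on $X_n$,
$$
\frac{f(z)}{z^k} = O\left( \left| \frac{x_{n-1}}{z} \right|^{k+1} + \left| \frac{z}{x_{n+1}} \right| \right) = o(1) ,
$$
and so $f^{(k)}(z_j) \to 0$ by Cauchy's estimate.

If $n$ is odd, then on $X_n$ the same bound holds for $1/f(z)$, and so $f(z_j) \to \infty$. When $w \in \Gamma$, differentiation of (\ref{asymp}) gives $f^{(k)}(z_j) \to R_1^{(k)}(w) \in \C \cup \{ \infty \}$. When $w$ is $0$ or $\infty$, Cauchy's estimate gives $f^{(k)}(z_j) \to 0$, because $\zeta^{-k} R_1(\zeta)$ vanishes at $0$ and $\infty$.

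The sets $R_2(\Gamma)$ and $R_1^{(k)}(\Gamma)$ have zero area. Choose $a \in \C$ outside the first and $b \in \C^*$ outside the second. Then no sequence $(z_j)$ as above consists of zeros of $f - a$, or of zeros of $f^{(k)} - b$. Hence both functions have finitely many zeros in some $S(\theta, \varepsilon)$. Since $\theta$ is arbitrary, Theorem \ref{thm1}(ii) follows.
\finish

\section{Lemmas required for Theorems \ref{thm2} and \ref{thm3}}

The first lemma is Gu's normality criterion.

\begin{lem}[\cite{Gu}]
\label{lemgu}
Let $k \geq 1$ and $b \in \C^*$. The meromorphic functions $g$ on a domain $D$ for which $g$ and $g^{(k)} - b$ are zero-free form a normal family.
\end{lem}

The next is due to Schwick for $k \geq 3$ and to Bergweiler for $k = 2$; see also \cite{BL}. The case $k=2$ is the one used in \cite{La}.

\begin{lem}[\cite{Ber,Sch}]
\label{lemlogder}
Let $k \geq 2$. As $g$ ranges over the meromorphic functions on a domain $D$ for which $g$ and $g^{(k)}$ are zero-free, the functions $g'/g$ form a normal family.
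\end{lem}

Three standard facts from potential theory will also be used.

\begin{lem}
\label{lempot}
(a) A sequence of superharmonic functions on a domain which is locally uniformly bounded below has a subsequence which either tends to $+\infty$ locally uniformly or converges in $L^1_{\rm loc}$ to a superharmonic function.\\
(b) A subharmonic function on $\C^*$ which is bounded above is constant.\\
(c) Let $v$ be harmonic on $\C^*$, bounded below near $\infty$, and bounded above or below near $0$. Then $v(z) = c_1 \log |z| + c_0$ with real constants $c_0, c_1$.
\end{lem}
Part (a) is \cite[Theorem 4.1.9]{Hor}, and (b) is Liouville's theorem after removal of the singularity at $0$. In (c), B\^ocher's theorem gives $c_1$ such that $v - c_1 \log |z|$ is harmonic in the plane. This function is bounded below by $-O(\log |z|)$ near $\infty$, and so is constant.
\finish

\section{Proof of Theorem \ref{thm2}: circles through the poles}
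\label{first}

Let $f$ be transcendental and meromorphic in the plane, and suppose that one of the assertions (i), (ii), (iii) of Theorem \ref{thm2} is false for $f$. Nothing else will be assumed. It will be shown that $f$ satisfies none of the three alternative hypotheses of the theorem.

By compactness of the unit circle, $\C^*$ is covered by finitely many sectors $S_\nu = S(\theta_\nu, \varepsilon_\nu)$, with $\varepsilon_\nu < \pi/2$, for which there are $a_\nu \in \C$, $b_\nu \in \C^*$ and $k_\nu \geq 1$ such that
\begin{equation}
\label{omit}
f(z) \neq a_\nu, \quad f^{(k_\nu)}(z) \neq b_\nu \quad \hbox{for all large $z \in S_\nu$.}
\end{equation}
According to which assertion fails, one of the following holds:\\
(A) all the $k_\nu$ are equal;\\
(B) $f$ satisfies (\ref{sparse});\\
(C) all the $k_\nu$ are at least $2$, and all poles of $f$ have multiplicity at most some $m_0$.

Any two of the sectors are linked by a chain of overlapping ones. Given $r_n \to \infty$, set
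\begin{equation}
\label{dilate}
g_{n,\nu}(z) = \frac{f(r_n z) - a_\nu}{r_n^{k_\nu}} .
\end{equation}
By (\ref{omit}) and Lemma \ref{lemgu}, there is a subsequence on which, for each $\nu$, the $g_{n,\nu}$ converge locally spherically uniformly on $S_\nu$ to some $g_\nu$, possibly identically $\infty$. By Hurwitz' theorem, either $g_\nu \equiv 0$ or $g_\nu$ has no zeros. Call $S_\nu$ \textit{low} in the first case and \textit{high} in the second.

\begin{lem}
\label{lemC}
In case (C), $n(2r,f) - n(r,f)$ is bounded, and so (B) holds.
\end{lem}
\textit{Proof.} If not, there are $r_n \to \infty$ and distinct poles $r_n z_n$, $r_n z_n'$ of $f$ such that $z_n$ and $z_n'$ tend to the same point $z^*$ of some $S_\nu$. Then $g_\nu(z^*) = \infty$. Hence, on a fixed small disc about $z^*$ and for large $n$, the function
$$
G_n(z) = g_{n,\nu}(z) - \frac{b_\nu z^{k_\nu}}{k_\nu !}
$$
has no zeros. Nor has $G_n^{(k_\nu)}$, by (\ref{omit}). Lemma \ref{lemlogder} now gives a subsequence on which $G_n/G_n'$ converges spherically, and the limit vanishes at $z^*$. Thus the Newton functions $F_n$ of $G_n$ converge uniformly near $z^*$ to an analytic function $F$. The distinct fixpoints $z_n, z_n'$ of $F_n$ both tend to $z^*$, which forces $F'(z^*) = 1$. But $F_n'(z_n) \geq 1 + 1/m_0$, a contradiction.
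\finish

Only cases (A) and (B) need therefore be considered. Let $K = \max k_\nu$, and let $M(r) \leq \infty$ and $\mu(r)$ be the maximum and minimum of $|f|$ on $|z| = r$.

\begin{lem}
\label{lemspread}
Let $r_n \to \infty$ with $M(r_n) \geq r_n^K$, and let $X \subseteq \C^*$ be compact. Then $|f(r_n z)| \geq r_n^{1/2}$ on $X$ for all large $n$. In case (A) there exists $c > 0$ such that $|f(r_n z)| \geq c r_n^K$ on $X$ for all large $n$.
\end{lem}
\textit{Proof.} It is enough to show that every subsequence has a further subsequence with these properties, and so the functions (\ref{dilate}) may be assumed to converge. Since $M(r_n) \geq r_n^K$, at least one sector is high. If all are high then the conclusions follow at once. This is so in case (A), because the $g_\nu$ then agree on overlaps.

Assume now that (B) holds and that some sector is low. Consider
$$
v_{n,\nu}(z) = \frac{\log |f(r_n z) - a_\nu|}{\log r_n} .
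$$
On compact subsets of a low sector these functions are harmonic and at most $K$, for large $n$. A subsequence therefore converges locally uniformly to a limit $v_\nu \leq K$, which is harmonic or identically $-\infty$.

On compact subsets of a high sector the $v_{n,\nu}$ are superharmonic and at least $k_\nu - o(1)$, and their Riesz masses tend to $0$ by (\ref{sparse}). By Lemma \ref{lempot}(a), a subsequence has a limit $v_\nu \geq 1$, which is harmonic or identically $+\infty$.

Since $\log^+ |w - a| - \log^+ |w - a'|$ is bounded in $w$, the functions $\max \{ v_\nu, 0 \}$ agree on overlaps. In particular, if one $v_\nu$ were identically $+\infty$ then all would be, which is impossible because there is a low sector. Hence $u = \max \{ v_\nu, 0 \}$ is a well defined subharmonic function on $\C^*$.

In low sectors $u \leq K$. In a high sector $u$ is positive and harmonic. Harnack's inequality is invariant under dilation, and so if $u$ is bounded on one ray of a high sector then it is bounded on every strictly smaller sector. Following chains of sectors from a low one shows that $u$ is bounded on $\C^*$. By Lemma \ref{lempot}(b), $u$ is constant, and $u \geq 1$ because some sector is high. Thus $v_\nu \geq 1$ in the low sectors also. As the convergence there is locally uniform, the lemma follows.
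\finish

In particular, Lemma \ref{lemspread} applies whenever $f$ has a pole on each circle $|z| = r_n$.

\begin{lem}
\label{lemvalues}
The function $f$ has infinitely many poles and takes every finite value infinitely often. Consequently the $a_\nu$ are not all equal.
\end{lem}
\textit{Proof.} If $f$ has finitely many poles, then $M(r) \geq r^K$ for all large $r$. Lemma \ref{lemspread} then gives $f(z) \to \infty$ as $z \to \infty$, although $f$ is transcendental. Hence there are infinitely many poles, and $f$ tends to infinity on the circles $|z| = r$ through them. If $f - a$ had finitely many zeros, the maximum principle would now make $1/(f-a)$ bounded near $\infty$, which is again impossible. The last assertion follows from (\ref{omit}).
\finish

\section{Continuation of the proof: the annuli between the poles}
\label{second}

Fix $\Lambda > 2 + \max |a_\nu|$, and let $\rho_1 < \rho_2 < \ldots$ be the moduli of the non-zero poles of $f$. For each large $j$ such that $\mu(r) \leq \Lambda$ for some $r \in [\rho_j, \rho_{j+1}]$, take the least and the greatest such $r$. There are infinitely many of these $j$, by Lemma \ref{lemvalues}. Label the resulting pairs so that
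$$
\sigma_1 \leq \tau_1 < \sigma_2 \leq \tau_2 < \ldots .
$$
By Lemma \ref{lemspread}, the index $j$ which corresponds to $n$ satisfies
\begin{equation}
\label{far}
\sigma_n/\rho_j \to \infty, \quad \rho_{j+1}/\tau_n \to \infty .
\end{equation}
The construction then gives
\begin{equation}
\label{gap}
\mu(\sigma_n) = \mu(\tau_n) = \Lambda, \quad |f(z)| > \Lambda \quad \hbox{for $\tau_n < |z| < \sigma_{n+1}$,}
\end{equation}
and each annulus $\tau_n < |z| < \sigma_{n+1}$ contains a pole.

\begin{lem}
\label{lembounded}
There is a constant $C$ such that $|f(z)| \leq C$ for $\sigma_n/2 \leq |z| \leq 2\tau_n$ and all large $n$.
\end{lem}
\textit{Proof.} By (\ref{far}) this annulus contains no poles. Let $\lambda_n$ be the maximum of $\log |f|$ on it, and suppose that $\lambda_n \to \infty$ along a subsequence. The maximum is attained on a boundary circle, and it may be assumed that this is always the outer one. The other case is treated by using $f(\sigma_n/z)$ in place of $f(\tau_n z)$ below, since the argument does not involve the derivatives of $f$.

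Put $f_n(z) = f(\tau_n z)$. Passing to subsequences as necessary, assume that $\sigma_n/\tau_n \to s \in [0,1]$. By (\ref{far}) and (\ref{gap}), the functions $\lambda_n^{-1} \log |f_n/\Lambda|$ are positive and harmonic on annuli which exhaust $|z| > 1$, and their maxima on $|z| = 2$ tend to $1$. By Harnack's inequality they may be assumed to converge on $|z| > 1$ to a positive harmonic function $v$.

The same functions are at most $1$ for $\sigma_n/(2\tau_n) \leq |z| \leq 2$. If $s > 0$ they are also positive and harmonic on annuli which exhaust $0 < |z| < s$, and so are locally uniformly bounded there, again by Harnack's inequality. Whatever the value of $s$, it follows that on each compact subset of $S_\nu$ the functions
$$
\lambda_n^{-1} \log |f_n - a_\nu|
$$
are, for large $n$, harmonic and uniformly bounded above. They converge to $v$ where $|z| > 1$, and so a subsequence converges throughout $S_\nu$ to a harmonic continuation of $v$. The overlap of two of the sectors is itself a sector, which meets $|z| > 1$. Hence these continuations agree, and $v$ extends harmonically to $\C^*$.

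Near the origin, $v \leq 1$ if $s = 0$, while $v \geq 0$ if $s > 0$. Lemma \ref{lempot}(c) gives $v(z) = c_1 \log |z| + c_0$. Now $v > 0$ for $|z| > 1$, whereas $v \leq 0$ somewhere on $|z| = 1$, because $\mu(\tau_n) = \Lambda$. Thus $c_0 = 0$ and $c_1 > 0$. It follows that $v < 0$ for $0 < |z| < 1$, so that $f_n \to a_\nu$ on the part of $S_\nu$ inside the unit disc. But then all the $a_\nu$ are equal, contrary to Lemma \ref{lemvalues}.
\finish

\section{Completion of the proof of Theorem \ref{thm2}}
\label{third}

The function $f$ is bounded on the circles $|z| = \tau_n$ and tends to infinity on the circles $|z| = \rho_j$. It therefore has no asymptotic value.

Next, let $r$ be large. By (\ref{gap}) and Lemma \ref{lembounded}, either $|f| > \Lambda$ throughout the annulus $r/\sqrt2 < |z| < r\sqrt2$, or $|f| \leq C$ throughout it. Cauchy's estimate, applied to $1/f$ or to $f$, shows that $|zf'(z)|/(1+|f(z)|^2)$ is bounded.

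It remains to show that (\ref{growth3}) fails. Write
$$
I(r) = n(r,1/f) - n(r,f), \quad J(r) = \frac1{2\pi} \int_0^{2\pi} \log |f(re^{it})| \, dt .
$$
Jensen's formula gives $J(r') - J(r) = \int_r^{r'} I(t) \, dt/t$. On the circles $|z| = \sigma_n$ and $|z| = \tau_n$ the inequalities $\Lambda \leq |f| \leq C$ hold, and $zf'(z)$ is bounded. By the argument principle,
\begin{equation}
\label{IJ}
I(\sigma_n), \quad I(\tau_n), \quad J(\sigma_n), \quad J(\tau_n) \quad \hbox{are all $O(1)$.}
\end{equation}
Let $r_n$ be the least modulus of a pole in $\tau_n < |z| < \sigma_{n+1}$. Then $I$ is constant on $[\tau_n, r_n)$, and Lemma \ref{lemspread} yields
\begin{equation}
\label{climb}
\frac12 \log r_n \leq J(r_n) = I(\tau_n) \log \frac{r_n}{\tau_n} + O(1) .
\end{equation}
By (\ref{IJ}) there exists $\eta > 0$ such that
$$
\log \tau_{n+1} \geq \log r_n \geq (1+\eta) \log \tau_n
$$
for all large $n$. Hence only $O(\log\log r)$ of the annuli $\sigma_n \leq |z| \leq \tau_n$ meet the disc $|z| \leq r$.

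Let $|w| = 1$. By (\ref{gap}), all large $w$-points of $f$ lie in these annuli. By Rouch\'e's theorem, the $n$th annulus contains $I(\tau_n) - I(\sigma_n) = O(1)$ of them. Thus $n(r, 1/(f-w)) = O(\log\log r)$, uniformly in $w$. Cartan's identity \cite[Chapter 1]{Hay2} now gives
$$
T(r,f) = O(\log r \log\log r) ,
$$
and Theorem \ref{thm2} is proved.
\finish

\section{Proof of Theorem \ref{thm3}}

Suppose that $1 \leq k < l$, and that the transcendental function $f$ has no Hayman direction of order $k$ and none of order $l$. Apply Sections \ref{first} to \ref{third} in case (A), with $K = l$, and keep their notation. The plan is to obtain a rational function as a limit of dilations of $f$, and to count the zeros and poles of its derivatives.

By (\ref{gap}), $I$ is non-increasing on $[\tau_n, \sigma_{n+1}]$. In view of (\ref{IJ}) there is a subsequence on which $p = I(\tau_n)$ is constant, as is the number $q \geq 1$ of poles in the annulus $Y_n = \{ z : \tau_n \leq |z| \leq \sigma_{n+1} \}$. Denote these poles by $w_{n,1}, \ldots, w_{n,q}$, repeated according to multiplicity. Their least modulus is $r_n$. Lemma \ref{lemspread} gives $J(r_n) \geq l \log r_n - O(1)$. Since $\tau_n \to \infty$, the equality in (\ref{climb}) forces $p > l$.

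\begin{lem}
\label{lemrational}
On a further subsequence there are $C_n \in \C^*$, with $r_n^l = O(|C_n|)$, such that
$$
\frac{f(r_n z)}{C_n} \to g(z) = \frac{z^p}{Q(z)}
$$
locally spherically uniformly on $\C^*$. Here $Q$ is a polynomial with $Q(0) = 1$, and its degree $d \geq 1$ is the number of indices $j$ for which $w_{n,j}/r_n$ remains bounded.
\end{lem}
\textit{Proof.} The function
$$
H_n(z) = z^{-p} f(z) \prod_{j=1}^q \left( 1 - \frac{z}{w_{n,j}} \right)
$$
has no zeros or poles in $Y_n$, and has winding number $0$ on $|z| = \tau_n$. Hence the mean of $\log |H_n|$ is the same on all circles $|z| = r$ in $Y_n$. By (\ref{far}), (\ref{gap}) and Lemma \ref{lembounded}, the oscillation of $\log |H_n|$ on each boundary circle is $O(1)$. The maximum principle shows that its oscillation on $Y_n$ is also $O(1)$.

By (\ref{far}) and the theorems of Montel and Liouville, $H_n(r_n z)/H_n(r_n) \to 1$ locally uniformly on $\C^*$. Put $C_n = r_n^p H_n(r_n)$, and pass to a subsequence on which each $w_{n,j}/r_n$ has a finite or infinite limit. This gives the asserted convergence. The bound for $C_n$ follows from Lemma \ref{lemspread}, applied at a point where $g$ is finite.
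\finish

Let $d_0 \geq 1$ be the number of distinct zeros of $Q$.

\begin{lem}
\label{lemcount}
Let $j \in \{ k, l \}$ and suppose that $C_n/r_n^j \to \infty$. Then there exists $c_j \in \C^*$ with
\begin{equation}
\label{decay}
g^{(j)}(z) \sim c_j z^{p-d-j-jd_0} \quad \hbox{as $z \to \infty$.}
\end{equation}
\end{lem}
\textit{Proof.} Let $z_0 \in \C^*$, with $Q(z_0) \neq 0$. Since $\arg z_0$ is not a Hayman direction of order $j$, there exists $b$ such that the functions
$$
\frac{r_n^j}{C_n} \left( f^{(j)}(r_n z) - b \right)
$$
have no zeros in a fixed neighbourhood of $z_0$, for large $n$. They converge there to $g^{(j)}$, which does not vanish identically because $g$ has a pole. Hence $g^{(j)}(z_0) \neq 0$, by Hurwitz' theorem. The rational function $g^{(j)}$ thus has exactly $p - j$ zeros in $\C$, all at the origin, and it has $d + jd_0$ poles. This gives (\ref{decay}).
\finish

Since $k < l$, Lemma \ref{lemcount} applies with $j = k$. The leading term in the Laurent expansion of $g$ at $\infty$ is a multiple of $z^{p-d}$, and by (\ref{decay}) this term is annihilated by $k$ differentiations. Therefore
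\begin{equation}
\label{slope}
0 \leq p - d < k .
\end{equation}

If $d = q$, then $I \geq p - d \geq 0$ on $[\tau_n, \sigma_{n+1}]$. This gives $J(\sigma_{n+1}) \geq J(r_n) \to \infty$, contradicting (\ref{IJ}). Hence $d < q$, and $Y_n$ contains a pole of modulus $r_n'$, where $r_n'/r_n \to \infty$.

Fix $R$ greater than the moduli of all zeros of $Q$. Then $J(Rr_n) = \log |C_n| + O(1)$, and $I \leq p - d < k$ on $[Rr_n, r_n']$. By Lemma \ref{lemspread} and Jensen's formula,
$$
l \log r_n' - O(1) \leq J(r_n') \leq \log |C_n| + k \log \frac{r_n'}{r_n} + O(1) .
$$
It follows that
$$
\log \frac{|C_n|}{r_n^l} \geq (l-k) \log \frac{r_n'}{r_n} - O(1) \to \infty ,
$$
and so (\ref{decay}) holds for $j = l$ as well.

However, by (\ref{slope}) the exponent in (\ref{decay}) is negative when $j = k$. Differentiating the Laurent expansion of $g^{(k)}$ a further $l - k$ times therefore shows that $g^{(l)}(z)$ is asymptotic to a non-zero multiple of $z^{p-d-l-kd_0}$. Comparison with (\ref{decay}) for $j = l$ gives $kd_0 = ld_0$. This contradiction proves Theorem \ref{thm3}.
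\finish

\end{document}
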